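\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{\boldmath Pole-skipping and shock waves in general charged rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove the equivalence of pole-skipping and shock waves for stationary black holes with a bifurcate horizon, for any dimension $d+1\geq4$ and any spins and charges. In every covariant theory, the horizon equation at $\omega=2\pi iT$ is the source-free shock wave equation, with no condition on the gauge potential. For Einstein gravity with gauge fields, Chern-Simons terms and scalars, we show that each analytic solution of this equation generates a convergent ingoing mode. This remains true to all orders in higher-derivative corrections. When the perturbations separate, we prove that a branch of quasinormal modes passes through every chaos point and that the retarded Green function has no unique value there. We also derive a counting formula which identifies the extra ingoing modes at \emph{all} pole-skipping points with shock waves on the horizon. The results are applied to the Cveti\v{c}-L\"u-Pope black hole at finite size.}

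\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In a chaotic many-body system, a small local disturbance grows in time and spreads in space. At temperature $T$ this is measured by the out-of-time-ordered correlator (OTOC)~\cite{Larkin,SS1,RSS,SS2},
\begin{equation}
\langle O_1(t,\vec x)O_2(0)O_1(t,\vec x)O_2(0)\rangle\sim1-\epsilon\,e^{\lambda_L(t-|\vec x|/v_B)}\,,
\end{equation}
with Lyapunov exponent $\lambda_L$ and butterfly velocity $v_B$. In holography the growing term comes from a shock wave on the horizon~\cite{DtH}, and $\lambda_L$ takes its maximal value $2\pi T$~\cite{MSS}.

The same two numbers appear in linear response. At $\omega=i\lambda_L$ and $k=i\lambda_L/v_B$, the retarded Green function of the energy density takes the form $0/0$~\cite{GSS,BLL,BDGL}. This is called pole-skipping. The explanation given in~\cite{BDGL} is that the $vv$ Einstein equation on the horizon reduces at this frequency to the source-free shock wave equation. It requires an identity for the matter stress tensor, which was checked there in examples. Further pole-skipping points lie at the lower Matsubara frequencies~\cite{BDV}. For static planar black holes, Wang and Wang~\cite{WW} matched the two equations in general higher-derivative theories, and Ning, Wang and Wang~\cite{NWW} adapted their formalism to gauge symmetry.

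Rotating black holes have been treated one family at a time: BTZ~\cite{LR}, Kerr-AdS$_4$~\cite{BD} and equal-spin Myers-Perry-AdS$_5$~\cite{Amano}. Lyu, Zhao and Li~\cite{LZL} added charge, in five-dimensional Einstein-Maxwell-Chern-Simons (EMCS) theory with equal spins. They found that the two equations agree after a boundary condition is imposed on the gauge potential, and that the stress tensor identity of~\cite{BDGL} fails. They asked for a general proof of the equivalence, and for a check that a dispersion relation passes through the chaos point.

There is a second gap, which is present even without rotation. A degenerate horizon equation does not by itself produce an extra solution of the coupled, gauge-redundant field equations. For general theories this step is an explicit assumption in~\cite{WW}. Chua, Hartman and Weng~\cite{CHW} likewise assume that the pole-skipping mode exists, and note that this has not been established in general. Choun~\cite{Choun} has proved the passage from the horizon to the boundary for a single scalar equation, leaving coupled gauge systems open.

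In this work we address both gaps. We obtain four results.
\begin{enumerate}
\item The horizon equation at $\omega=2\pi iT$ is the source-free shock wave equation, on any stationary bifurcate horizon and in any covariant theory. This extends the boost weight argument of~\cite{Wall,DWWW,WW} to horizons without further symmetry. For Einstein gravity we give the operator in closed form and prove the stress tensor identity in its covariant form.
\item For Einstein-matter theories, an ingoing mode with given $h_{vv}$ on the horizon exists at this frequency if and only if $h_{vv}$ solves the shock wave equation. This holds to all orders in higher-derivative corrections.
\item On separable Einstein-matter backgrounds, the extra ingoing modes at \emph{any} frequency are counted by the solutions supported on the horizon, together with the symmetries of the background.
\item On such backgrounds the retarded Green function takes the form $0/0$ at every chaos point, and a branch of quasinormal modes passes through that point.
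\end{enumerate}

Section~\ref{sec2} fixes the setup and Section~\ref{sec3} treats the shock wave. Results 1 and 2 are derived in Section~\ref{sec4}, and results 3 and 4 in Section~\ref{sec5}. Section~\ref{sec6} applies them to the Cveti\v{c}-L\"u-Pope (CLP) solution, and Section~\ref{sec7} discusses their scope. Two proofs are given in Appendices~\ref{appA} and~\ref{appB}.

\section{Model and conventions}\label{sec2}

In $d+1\geq4$ dimensions we consider
\begin{equation}\label{action}
S=\frac1{16\pi G_N}\int d^{d+1}x\sqrt{-g}\Big(R-\frac14Z_{AB}F^A_{ab}F^{B\,ab}-\frac12K_{MN}\nabla_a\varphi^M\nabla^a\varphi^N-\mathcal V\Big)+S_{CS}\,.
\end{equation}
There are $n_v$ gauge fields with a compact gauge group and $n_s$ real scalars, which may be charged. The couplings $Z,K,\mathcal V$ are analytic functions of $\varphi$, the matrices $Z$ and $K$ are invertible, and $S_{CS}$ is any Chern-Simons term for the gauge fields. This includes EMCS theory at any coupling and the bosonic sector of $U(1)^3$ gauged supergravity.

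Some statements hold in a \emph{general covariant theory}. By this we mean any local field equations of finite order for the metric and for scalars, vectors and forms, which are covariant under diffeomorphisms and gauge transformations.

The background is an analytic solution with a Killing vector $\chi$ that generates a bifurcate horizon, with surface gravity $\kappa=2\pi T>0$. The matter fields are analytic and $\chi$-invariant near the bifurcation surface in some gauge. No other symmetry is assumed. In Gaussian null coordinates, with $\chi=\partial_v$ and the future horizon at $\rho=0$,
\begin{equation}\label{EF}
ds^2=-(2\kappa\rho-\alpha\rho^2)\,dv^2+2\,dv\,d\rho+2\rho\,b_i\,dv\,dx^i+\gamma_{ij}\,dx^idx^j\,.
\end{equation}
Here $\alpha$, $b_i$ and $\gamma_{ij}$ depend on $(\rho,x)$, and rotation is encoded in $b_i$. These coordinates co-rotate with the horizon. Setting $V=e^{\kappa v}$ and $U=-\rho/(\kappa V)$ gives the Kruskal form~\cite{RW}
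\begin{equation}\label{Kruskal}
ds^2=-2\,dU\,dV+\alpha U^2dV^2-2U\,b_i\,dV\,dx^i+\gamma_{ij}\,dx^idx^j\,,\qquad\chi=\kappa(V\partial_V-U\partial_U)\,.
\end{equation}
On the horizon we write $D_i$ for the covariant derivative of $\gamma_{ij}$, and $\vartheta=\partial_\rho\ln\sqrt\gamma$.

Let $\Phi=(h_{ab},a_a,\delta\varphi)$ be a perturbation and let $\mathcal E\Phi=0$ be the linearized equations. For~\eqref{action}, the metric part of $\mathcal E\Phi$ is normalized as $2\delta(G_{ab}-8\pi G_NT_{ab})$. The \emph{weight} $w_I$ of a component $\Phi_I$ is its number of lower $V$ indices minus its number of lower $U$ indices. The component $h_{VV}$ has weight $2$, and all others have $w_I\leq1$.

The operator $\mathcal E$ is analytic and commutes with the flow of $\chi$. Hence, in the component $(\mathcal E\Phi)_J$, the coefficient of $\partial_U^p\partial_V^q\partial_x^\beta\Phi_I$ is a series in the monomials
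\begin{equation}\label{rule}
U^mV^{m+e}\,,\qquad e=q-p+w_I-w_J\,,\qquad m\geq0\,,\quad m+e\geq0\,,
\end{equation}
with coefficients depending on $x$.

A perturbation is \emph{ingoing} if it is proportional to $e^{-i\omega v}$ and analytic at $\rho=0$ in the coordinates~\eqref{EF}. Equivalently,
\begin{equation}\label{series}
\Phi_I=V^{s-w_I}\sum_{j\geq0}\Phi_I^{(j)}(x)\,(UV)^j\,,\qquad s=-\frac{i\omega}\kappa\,.
\end{equation}
The chaos frequency $\omega=2\pi iT$ is $s=1$.

\section{Shock wave and OTOC on a general horizon}\label{sec3}

Consider a general covariant theory and the perturbation
\begin{equation}\label{shock}
h=H(x)\,\delta(V)\,dV^2\,,
\end{equation}
with all matter fields unperturbed. Only terms with $w_I=2$ and $p=0$ act on it, so~\eqref{rule} gives $e=q+2-w_J$. Recall that $V^{q'}\delta^{(q)}(V)$ vanishes for $q'>q$ and equals $(-1)^qq!\,\delta(V)$ for $q'=q$. Therefore only $J=VV$ and $m=0$ survive.

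Let $V^qc_{q\beta}(x)$ be the coefficient of $\partial_V^q\partial_x^\beta h_{VV}$ in $(\mathcal E\Phi)_{VV}$ at $U=0$. Then the only non-zero component of $\mathcal E\Phi$ is
\begin{equation}\label{Ldef}
(\mathcal E\Phi)_{VV}=\delta(V)\,\mathcal LH\,,\qquad\mathcal L=\sum_{q,\beta}(-1)^qq!\,c_{q\beta}(x)\,\partial_x^\beta\,.
\end{equation}
We call $\mathcal L$ the shock wave operator. A particle on the generator $x=y$ of the horizon $V=0$ sources $\mathcal LH\propto G_N\,\delta(x-y)/\sqrt\gamma$. In the eikonal approximation~\cite{SS2,BD}, the growing part of the OTOC is then $G_Ne^{\kappa t}\mathcal L^{-1}(x,y)$, integrated against the wave functions of the operators.

The metric equation and $h_{ab}$ are invariant under internal gauge transformations, so $\mathcal L$ is the same in every gauge. The gauge dependence found in~\cite{LZL} comes from their ansatz, which adds to the shock wave a term
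\begin{equation}
a=-\frac{\chi\cdot A}{2\kappa U}\,H\,\delta(V)\,dV\,.
\end{equation}
If $\chi\cdot A\neq0$ on the horizon, this one-form is not closed and has a pole at $U=0$. It then describes an additional, singular electromagnetic pulse. The boundary condition of~\cite{LZL} removes this pulse. With~\eqref{shock} it never appears, and no condition on $A$ is needed.

\section{Pole-skipping near the horizon}\label{sec4}

We now evaluate $(\mathcal E\Phi)_{VV}$ at $U=0$ on an ingoing perturbation, still in a general covariant theory. By~\eqref{rule}, a term contributes only if $e\geq0$, that is,
\begin{equation}\label{select}
q\geq p+2-w_I\,.
\end{equation}
At $U=0$ we have $\partial_U^p\Phi_I\propto V^{s-w_I+p}$, so $\partial_V^q$ produces the factor $\prod_{l=0}^{q-1}(s-w_I+p-l)$. The factor with $l=p+1-w_I$ equals $s-1$. By~\eqref{select} it is present unless $w_I=2$ and $p=0$. In that case the product is $(s-2)\cdots(s-1-q)$, which equals $(-1)^qq!$ at $s=1$. Comparing with~\eqref{Ldef}, we obtain our first result:
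\begin{equation}\label{horizon}
(\mathcal E\Phi)_{VV}\big|_{U=0}=V^{s-2}\big[\mathcal LH+(s-1)\,Y\big]\,,\qquad H\equiv h_{VV}^{(0)}\,.
\end{equation}
Here $Y$ is linear in $\Phi$ and polynomial in $s$, and $h_{vv}=\kappa^2He^{-i\omega v}$ on the horizon. Thus \emph{at $\omega=2\pi iT$ all other perturbations decouple, and $h_{vv}$ obeys the source-free shock wave equation.}

\paragraph{Explicit form.} For the theory~\eqref{action}, gauge invariance determines $\mathcal L$ and $Y$. We use the diffeomorphism $\xi=V^{s-1}\zeta(x)\partial_U$, for which~\eqref{Kruskal} gives
\begin{equation}\label{gaugeU}
H=-2(s-1)\zeta\,,\qquad f_i\equiv h^{(0)}_{Vi}=-(D_i+b_i)\zeta\,,\qquad f\equiv\gamma^{ij}h^{(0)}_{ij}=-2\kappa\vartheta\zeta\,.
\end{equation}

Consider the stress tensor first. It contains no derivatives of the metric and only first derivatives of the matter fields. So~\eqref{select} allows only $h_{VV}$ and $\partial_Va_V$ in $\delta T_{VV}$. The second does not occur in $\delta F_{ab}$, and hence $\delta T_{VV}=\tau(x)h_{VV}$ on the horizon.

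Boost invariance gives $T_{VV}=O(U^2)$ and $T_{Vi}=O(U)$. For the diffeomorphism above, $\delta T_{VV}=2T_{UV}\partial_V\xi^U$ and $h_{VV}=2g_{UV}\partial_V\xi^U$ at $U=0$, so $\tau=T_{UV}/g_{UV}$. In any ingoing coordinates $(v,r,x)$ with $\chi=\partial_v$, we therefore have on the horizon
\begin{equation}\label{Tid}
g_{vr}\,\delta T_{vv}=T_{vr}\,h_{vv}\,.
\end{equation}
This is the identity of~\cite{BDGL}, where $g_{vr}=1$. It holds at every frequency and for any rotation. In the coordinates of~\cite{LZL} one has $g_{vr}\neq1$, so the version without this factor does fail there.

Next, the second-derivative terms of $2\delta G_{VV}$ at $U=0$ are
\begin{equation}
\gamma^{ij}\big(2\partial_V\partial_ih_{Vj}-\partial_i\partial_jh_{VV}-\partial_V^2h_{ij}\big)\,.
\end{equation}
By~\eqref{select}, the lower-order terms involve only $h_{VV}$, its $V$ and $x$ derivatives, and $\partial_Vh_{Vi}$. The bracket in~\eqref{horizon} thus has the form
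\begin{equation}
\mathcal L_sH+(s-1)\big(2D^if_i+c^if_i-sf\big)\,,
\end{equation}
for some operator $\mathcal L_s$, polynomial in $s$, and some vector $c^i(x)$. It must vanish on pure gauge perturbations. The diffeomorphism $V^s\zeta^i(x)\partial_i$ has $H=0$, $f_i=s\zeta_i$ and $f=2D_i\zeta^i$, which forces $c^i=0$. Inserting~\eqref{gaugeU} then gives $\mathcal L_s=-D^i(D_i+b_i)+s\kappa\vartheta$. Hence
\begin{equation}\label{explicit}
\mathcal LH=-D^i\big(D_iH+b_iH\big)+\kappa\vartheta H\,,\qquad Y=\kappa\vartheta H+2D^if_i-sf\,.
\end{equation}
Matter enters only through the background metric. Operators of this form govern the stability of marginally trapped surfaces~\cite{Mars}. Their similarity to the Kerr-Newman shock wave operator~\cite{BS} was noted in~\cite{Huber}.

\paragraph{Existence of the mode.} We now show that~\eqref{horizon} is the only obstruction to solving all the linearized equations of~\eqref{action}. We use harmonic gauge and the standard propagation of the gauge condition~\cite{FB}.

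Trace-reverse the Einstein equation and multiply the matter equations by $Z^{-1}$ and $K^{-1}$. This does not change~\eqref{horizon}. Let $\mathcal R(\xi,\lambda)$ be the perturbation generated by a diffeomorphism and a gauge transformation, and let $\mathcal B\mathcal E=0$ be the linearized Bianchi identities. Define
\begin{equation}
\begin{split}
\mathcal C\Phi&=(C_a,C)=\big(\nabla^bh_{ab}-\tfrac12\nabla_ah^b{}_b\,,\ \nabla^aa_a\big)\,,\\
\mathcal K(C_a,C)&=\big(\nabla_aC_b+\nabla_bC_a\,,\ \nabla_aC\,,\ 0\big)\,.
\end{split}
\end{equation}
Each of the three operators
\begin{equation}\label{waves}
\mathcal P=\mathcal E-\mathcal K\mathcal C\,,\qquad-\mathcal C\mathcal R\,,\qquad-\mathcal B\mathcal K
\end{equation}
equals $-\nabla^2$ plus terms of lower order. For later use we allow an ingoing source $\mathcal S$ with $\mathcal B\mathcal S=0$. Our second result is the following.

\emph{Let $s\notin\{0,-1,-2,\dots\}$. Every ingoing solution of $\mathcal E\Phi=\mathcal S$ can be brought to the gauge $\mathcal C\Phi=0$. Near any point of the horizon, the solutions in this gauge are in one-to-one correspondence with the analytic data}
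\begin{equation}\label{data}
H\,,\quad h^{(0)}_{Vi}\,,\quad h^{(0)}_{ij}\,,\quad h^{(0)}_{UV}\,,\quad a^{(0)}_V\,,\quad a^{(0)}_i\,,\quad\delta\varphi^{(0)}
\end{equation}
\emph{that satisfy the single condition}
\begin{equation}\label{cond}
\mathcal LH+(s-1)Y=\mathcal S^{(0)}_{VV}\,.
\end{equation}

To prove this, assign to $\Phi_I^{(j)}$ the \emph{degree} $2j-w_I$. This is the total power of $U$ and $V$ in~\eqref{series}, minus $s$. By~\eqref{Kruskal}, each operator in~\eqref{waves} is $2\partial_U\partial_V$ plus terms that lower the degree by at most one. The equation $\mathcal P\Phi=\mathcal S$ therefore reads
\begin{equation}\label{rec}
2j\,(j+s-w_I)\,\Phi_I^{(j)}=\mathcal S_I^{(j-1)}+(\text{terms of lower degree})\,,\qquad j\geq1\,,
\end{equation}
and similarly for the other two operators. Appendix~\ref{appA} shows that any series obeying such a recursion at large degree converges.

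The last two operators in~\eqref{waves} act on fields with $w_I\leq1$, so their factor $j+s-w_I$ never vanishes. They can thus be solved for any source, and the solution is fixed by its horizon value. In particular the gauge $\mathcal C\Phi=0$ can be reached, and the residual gauge parameters are labelled by their horizon values.

For $\mathcal P$, the factor can vanish only in the equation for $h_{VV}^{(1)}$. We set this equation aside. In its place we require $\mathcal C\Phi$ to vanish on the horizon. Up to terms of lower degree, the horizon values are
\begin{equation}\label{constraints}
\begin{aligned}
-C_V^{(0)}&=h_{VV}^{(1)}+\tfrac s2f\,,&-C_i^{(0)}&=(s+1)h_{Ui}^{(0)}+h_{Vi}^{(1)}\,,\\
-C_U^{(0)}&=(s+2)h_{UU}^{(0)}+\tfrac12\gamma^{ij}h_{ij}^{(1)}\,,\qquad&-C^{(0)}&=(s+1)a_U^{(0)}+a_V^{(1)}\,.
\end{aligned}
\end{equation}
We proceed by induction on the degree. At each degree,~\eqref{rec} fixes the coefficients with $j\geq1$ other than $h^{(1)}_{VV}$. Then~\eqref{constraints} fixes $h_{VV}^{(1)}$ at degree $0$, $h_{Ui}^{(0)}$ and $a_U^{(0)}$ at degree $1$, and $h_{UU}^{(0)}$ at degree $2$. The coefficients left free are exactly~\eqref{data}.

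The equation that we set aside is $(\mathcal P\Phi-\mathcal S)_{VV}=0$ at $U=0$. There $(\mathcal K\mathcal C\Phi)_{VV}=2\nabla_VC_V$ vanishes, because $\partial_V$ is tangent to the horizon. By~\eqref{horizon}, this equation is therefore~\eqref{cond}.

If~\eqref{cond} holds, then $\mathcal P\Phi=\mathcal S$, and applying $\mathcal B$ gives $\mathcal B\mathcal K(\mathcal C\Phi)=0$. Since $\mathcal C\Phi$ vanishes on the horizon, it vanishes identically, and so $\mathcal E\Phi=\mathcal S$. Conversely, any solution in harmonic gauge obeys all the relations we used. This completes the proof.

Now take $s=1$ and $\mathcal S=0$. The only negative power of $V$ in~\eqref{series} is the one multiplying $H$. We conclude that \emph{a solution of the form}
\begin{equation}\label{mode}
\Phi=H(x)\,\frac{dV^2}V+(\text{terms analytic in }U,V)
\end{equation}
\emph{exists if and only if $\mathcal LH=0$.} Every ingoing gauge transformation shifts $H$ by a multiple of $s-1$, so this mode is not pure gauge when $H\neq0$. It is the near-horizon mode postulated in~\cite{CHW}.

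The same holds to all orders in covariant higher-derivative corrections to~\eqref{action}. Assume the corrected background is analytic at each order, and write it in the form~\eqref{Kruskal}. Expand $\mathcal E$, $\mathcal B$, $\mathcal L$, $H$ and $\Phi$ in the coupling, and suppose that $\mathcal LH=0$ at each order. At order $i$ we must solve
\begin{equation}
\mathcal E_0\Phi_i=\mathcal S_i\equiv-\sum_{l\geq1}\mathcal E_l\Phi_{i-l}\,.
\end{equation}
The identity $\mathcal B\mathcal E=0$ and the lower-order equations give $\mathcal B_0\mathcal S_i=0$. By~\eqref{horizon}, condition~\eqref{cond} reads $\mathcal L_0H_i=-\sum_{l\geq1}\mathcal L_lH_{i-l}$, which holds by assumption. So $\Phi_i$ exists for every $i$.

\section{On the equivalence between shock waves and pole-skipping}\label{sec5}

To reach the boundary we assume that the background of~\eqref{action} is \emph{separable}, in the following sense. Each frame component of $\Phi$, and of the gauge parameters, is a radial amplitude times $e^{-i\omega v}$ times a harmonic labelled by complex momenta $k$. The operators of Section~\ref{sec4} reduce to ordinary differential operators in $\rho$, holomorphic in $(\omega,k)$. Scalars on the horizon cross-section share one harmonic, on which $\mathcal L$ has a non-constant eigenvalue $\ell(k)$. Finally, $g^{\rho\rho}\neq0$ outside the horizon.

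Examples are translation-invariant black branes, which may be boosted or anisotropic, and the equal-spin black holes of Section~\ref{sec6}. In harmonic gauge the radial equations have no singular point outside the horizon. Solutions and gauge parameters therefore extend to the whole exterior.

Let $N_f$ be the number of field amplitudes and $N_g=d+1+n_v$ the number of gauge parameters. The number of physical polarizations is
\begin{equation}
n=N_f-2N_g=\tfrac12(d+1)(d-2)+(d-1)n_v+n_s\,.
\end{equation}
We define three vector spaces:
\begin{itemize}
\item $\mathcal I(\omega,k)$, the ingoing solutions modulo ingoing gauge transformations;
\item $\Sigma(\omega,k)$, the symmetries of the background, that is, ingoing parameters with $\mathcal R(\xi,\lambda)=0$;
\item $\mathcal W(\omega,k)$, the shock waves on the future horizon. These are the solutions whose amplitudes are finite sums of $\delta^{(j)}(\rho)$, modulo gauge transformations of the same form.
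\end{itemize}
The near-horizon criterion for pole-skipping~\cite{BDGL,BDV} is $\dim\mathcal I>n$. Our third result, proved in Appendix~\ref{appB}, is that \emph{for all complex $\omega$ and $k$,}
\begin{equation}\label{index}
\dim\mathcal I(\omega,k)=n+\dim\Sigma(\omega,k)+\dim\mathcal W(-\omega,-k)\,.
\end{equation}
Here $-k$ labels the harmonics dual to those labelled by $k$.

Thus, apart from symmetries of the background, every extra ingoing mode corresponds to a shock wave, and every shock wave yields an extra ingoing mode. At $s=1$ the shock wave is $\tilde H(x)\delta(U)dU^2$ with $\mathcal L^\dagger\tilde H=0$. Lower in the tower, shock waves may involve other components and derivatives of $\delta(U)$.

The finite matrices behind~\eqref{index} are of the kind used for planar black holes in~\cite{BDV,WW,NWW}. Dual states supported on a horizon are known for scalar fields in de Sitter space~\cite{HX}.

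\paragraph{The Green function.} Let the boundary be $\mathbb R\times S^{d-1}$ or Minkowski space, and let $\mathrm{Im}\,\omega>0$. The flow of $\chi$ has only real frequencies on the boundary conformal algebra, and a covariantly constant gauge parameter has constant norm. Hence there are no symmetries at these frequencies, either in the bulk or on the boundary.

We take the following standard input from holographic renormalization~\cite{dHSS}. An exterior solution has $n$ gauge-invariant sources $\mathsf J$ and $n$ responses $\mathsf O$. They are linear in the solution and locally holomorphic in $(\omega,k)$, and they vanish together only if the solution is pure gauge. The retarded Green function is the matrix defined by $\mathsf O=G^R\mathsf J$ on $\mathcal I$. We assume it is defined for generic $(\omega,k)$.

If an ingoing solution is pure gauge in the exterior, its gauge parameter is itself ingoing. Indeed $\xi$, $\nabla\xi$ and $\lambda$ obey linear transport equations along $\partial_\rho$ that are regular at the horizon. So $(\mathsf J,\mathsf O)$ is injective on $\mathcal I$.

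Define the \emph{chaos locus}
\begin{equation}
\mathcal Z=\{\omega=2\pi iT\,,\ \ell(k)=0\}\,.
\end{equation}
Its momenta are the poles of the shock wave propagator $1/\ell(k)$, which controls the OTOC. Our fourth result has three parts, valid for $\mathrm{Im}\,\omega>0$.
\begin{enumerate}
\item[(a)] \emph{Away from $\mathcal Z$, the space $\mathcal I$ has dimension $n$ and varies holomorphically. On $\mathcal Z$ it has dimension $n+1$.}
\item[(b)] \emph{Near any point of $\mathcal Z$ we have $G^R=\mathcal N/\mathcal D$, where the matrix $\mathcal N$ and the function $\mathcal D$ are holomorphic and both vanish on $\mathcal Z$. The zeros of $\mathcal D$ are exactly the quasinormal modes, and they form a hypersurface through the point.}
\item[(c)] \emph{Approach the point along a path on which $(s-1)/\ell\to z\in\mathbb C\cup\{\infty\}$. Either $G^R$ is unbounded for every $z$, or it has a limit for all but one $z$, and this limit is the non-constant function~\eqref{mobius}.}
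\end{enumerate}

The data~\eqref{data} consist of $N_f-N_g+1$ amplitudes. On this space $H$ and $Y$ are independent linear forms, because $Y$ contains $-sf$. Condition~\eqref{cond} becomes
\begin{equation}\label{hyper}
\ell(k)\,H+(s-1)\,Y=0\,.
\end{equation}
This is one non-trivial condition away from $\mathcal Z$, and no condition on $\mathcal Z$. The residual gauge transformations span a subspace of dimension $N_g$ that varies holomorphically. This proves (a).

For (b), fix a point of $\mathcal Z$ and a complement $X$, of dimension $n+1$, to the pure gauge data. Pure gauge data have $H=-2(s-1)\zeta$, where $\zeta$ is the horizon amplitude of $\xi^U$. By~\eqref{hyper} and continuity, they also have $Y=2\ell\zeta$. Both vanish on $\mathcal Z$, so $H$ and $Y$ remain independent on $X$ near the chosen point.

Choose a holomorphic basis $\Phi_1,\dots,\Phi_{n-1}$ of the subspace $H=Y=0$ of $X$. Choose also a holomorphic $\Phi_n$ which has $(H,Y)=(s-1,-\ell)$ and vanishes on $\mathcal Z$. These $n$ solutions form a basis of $\mathcal I$ away from $\mathcal Z$. Let $\hat{\mathsf J}$ and $\hat{\mathsf O}$ be the matrices whose columns are their sources and responses, and set
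\begin{equation}
\mathcal D=\det\hat{\mathsf J}\,,\qquad\mathcal N=\hat{\mathsf O}\,\mathrm{adj}\,\hat{\mathsf J}\,.
\end{equation}
On $\mathcal Z$ the last column of both matrices vanishes. Then $\mathcal D=0$, and only the last row of $\mathrm{adj}\,\hat{\mathsf J}$ can be non-zero, so $\mathcal N=0$ too.

Away from $\mathcal Z$, we have $\mathcal D=0$ exactly when there is a source-free solution. On $\mathcal Z$ such a solution always exists, since $\dim\mathcal I>n$. The zero set of $\mathcal D$ has codimension one, whereas $\mathcal Z$ has codimension two. So quasinormal modes outside $\mathcal Z$ accumulate at the point. They have non-zero response and are therefore true poles of $G^R$. This proves (b).

For (c), equation~\eqref{hyper} shows that $\mathcal I$ tends along the path to the hyperplane $H+zY=0$ in $X$. For $z=\infty$ this means $Y=0$. If each of these hyperplanes contains a source-free solution, then $G^R$ is unbounded along every such path.

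Otherwise the source-free solution $\Phi_0$ on $X$ is unique up to scale and lies in exactly one of the hyperplanes. Every source $\mathsf J$ is then produced by some $\Phi_{\mathsf J}\in X$. Subtracting the multiple of $\Phi_0$ that brings it into the hyperplane gives
\begin{equation}\label{mobius}
G^R\,\mathsf J\ \longrightarrow\ \mathsf O(\Phi_{\mathsf J})-\mathsf O(\Phi_0)\,\frac{H(\Phi_{\mathsf J})+z\,Y(\Phi_{\mathsf J})}{H(\Phi_0)+z\,Y(\Phi_0)}\,.
\end{equation}
We know that $\mathsf O(\Phi_0)\neq0$, and that $H$ and $Y$ are independent on $X$. So the right-hand side depends on $z$ for some $\mathsf J$. This proves (c).

Part (a) concerns the full matrix $G^R$. It does not exclude accidental $0/0$ points of single entries, such as those found in~\cite{Natsuume}.

\section{Chaos in the CLP black hole}\label{sec6}

Equal-spin black holes in five dimensions can be written, in the notation of~\cite{LZL}, as
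\begin{equation}
ds^2=-F_0dt^2+\frac{dr^2}{F_1}+\frac{F_2}4(\sigma_1^2+\sigma_2^2)+\frac{F_3}4(\sigma_3-\Omega\,dt)^2\,,\qquad\frac{F_1}{F_0}=\frac{F_3}{F_2}\,.
\end{equation}
Here $\sigma_3=d\psi+\cos\theta\,d\phi$, and all functions depend only on $r$. With $\Omega_H=\Omega(r_h)$, the form~\eqref{EF} is reached by
\begin{equation}
dv=dt+\frac{dr}{\sqrt{F_0F_1}}\,,\qquad d\rho=\sqrt{\frac{F_2}{F_3}}\,dr\,,\qquad d\tilde\psi=d\psi-\Omega_Hdt+\frac{\Omega-\Omega_H}{\sqrt{F_0F_1}}\,dr\,.
\end{equation}
At $r=r_h$ we read off
\begin{equation}\label{bk}
b^i\partial_i=-\sqrt{\frac{F_3}{F_2}}\,\Omega'\,\partial_{\tilde\psi}\,,\qquad\kappa\vartheta=\frac{F_1'}4\big(\ln F_2^2F_3\big)'\,.
\end{equation}

The perturbations separate in Wigner functions $D^J_{KM}$~\cite{MS}. If these are normalized so that the raising operator has unit coefficient, the radial equations are polynomial in $J(J+1)$ and $K$. We may therefore take $k=(J,K)$ complex. Equation~\eqref{explicit} gives
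\begin{equation}
\ell(J,K)=\frac4{F_2}\Big[J(J+1)+\lambda_3K^2-i\lambda_2K-\lambda_1\Big]\,,
\end{equation}
where
\begin{equation}
\lambda_1=-\frac{F_2F_1'}{16}\big(\ln F_2^2F_3\big)'\,,\qquad\lambda_2=-\frac{\sqrt{F_2F_3}}4\,\Omega'\,,\qquad\lambda_3=\frac{F_2}{F_3}-1\,.
\end{equation}
The coefficients $\lambda_2$ and $\lambda_3$ are those of the pole-skipping equation in~\cite{LZL}. Our form of $\lambda_1$ needs only first derivatives of the metric. In vacuum all three reproduce~\cite{Amano}.

EMCS theory has $n=8$. By Section~\ref{sec5}, there is a ninth ingoing mode on the whole curve $\ell(J,K)=0$, at boundary frequency $2\pi iT+\Omega_HK$. A branch of quasinormal modes passes through each point of this curve. Neither the large black hole limit nor the choice $K=J$ made in~\cite{LZL} is needed.

For the CLP solution~\cite{CLP,MR}, with parameters $(m,a,q)$, one has $F_2=r^2$ and $F_2^2F_3=r^6+2ma^2r^2-a^2q^2$. Hence
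\begin{equation}
\kappa\vartheta=\frac{r_hF_1'(r_h)\,(3r_h^4+2ma^2)}{2\,(r_h^6+2ma^2r_h^2-a^2q^2)}\,.
\end{equation}
A regular horizon has $F_3>0$, which implies $r_h^4+2ma^2>0$. So $\kappa\vartheta>0$ whenever $T>0$. Since $b^i$ is a Killing vector of the horizon, we can write
\begin{equation}
\mathcal L^{-1}(x,y)=\int_0^\infty d\tau\,e^{-\kappa\vartheta\tau}\,p_\tau\big(e^{\tau b}x,y\big)>0\,.
\end{equation}
Here $p_\tau$ is the heat kernel of the squashed sphere and $e^{\tau b}$ is the flow of $b^i$. The shock wave profile therefore never changes sign, at any size, charge or spin.

This bears on the complex butterfly velocity found at finite size in~\cite{LZL}, which was suggested there to signal a spatial modulation. For $a=0$, let $\Theta$ be the angle between $x$ and $y$, and let $\nu^2=\frac32r_hF_1'(r_h)-1$. Solving $\mathcal LH=0$ away from $\Theta=0$, with regularity at $\Theta=\pi$, gives
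\begin{equation}
\mathcal L^{-1}(x,y)=\frac{\sinh\nu(\pi-\Theta)}{4\pi r_h\,\sinh\pi\nu\,\sin\Theta}\,.
\end{equation}
The zeros of $\ell$ lie at $J=-\frac12\pm\frac{i\nu}2$. Along a Hopf circle $\tilde\psi=2\Theta$, so the choice $K=J$ gives $e^{iK\tilde\psi}=e^{-i\Theta}e^{\mp\nu\Theta}$. The oscillating factor is the first term of the Abel sum $1/\sin\Theta=2i\sum_{l\geq0}e^{-i(2l+1)\Theta}$, whose other terms correspond to $K=J-l$. In this case the complex velocity reflects the focusing factor $1/\sin\Theta$ of the sphere.

\section{Discussion and outlook}\label{sec7}

We have shown that one operator on the horizon controls both the shock wave and the ingoing modes at $\omega=2\pi iT$. For Einstein-matter theories, each of its zero modes yields a solution of all the linearized equations. These results cover Kerr-Newman-AdS$_4$, black holes with unequal spins, and hairy rotating black holes, provided the background is analytic. On separable backgrounds we have followed the extra mode to the boundary, and~\eqref{index} extends the correspondence with shock waves to the entire pole-skipping tower.

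Our analysis has several limits. The results of Section~\ref{sec5} require separability and the two-derivative action, and those on $G^R$ use the holographic dictionary as stated there. They concern the full matrix of correlators, and we have not shown that the branch through the chaos point is the hydrodynamic sound mode. Extremal horizons are not covered.

It would be interesting to prove the analogue of~\eqref{index} for holographic lattices at complex Bloch momentum, where the radial equations become partial differential equations. Another question is whether the shock waves attached to the lower pole-skipping points describe subleading terms in the OTOC.

\appendix

\section{Convergence of the horizon series}\label{appA}

Choose a complex polydisc in $x$ and a radius $R\leq1$ such that the coefficients of the operator, the source and the data are holomorphic near the closed polydisc, for $|U|,|V|\leq R$. For the source we mean this after removing the factor $V^{s-2}$. Let $\varrho(x)\leq1$ be the distance to the boundary of the polydisc. The Nagumo norms~\cite{Nagumo}, $\|u\|_m=\sup\varrho^m|u|$, satisfy
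\begin{equation}
\|u\|_{m+1}\leq\|u\|_m\,,\qquad\|\partial_iu\|_{m+1}\leq e\,(m+1)\,\|u\|_m\,.
\end{equation}

Let $u_m$ collect the coefficients of degree $m-2$. For large $m$, the factor on the left of~\eqref{rec} has modulus at least $m^2/4$. Each term on the right, other than the source, contains some $u_l$ with $l<m$. It carries $t$ derivatives in $(U,V)$ and $t'$ derivatives in $x$, where $t+t'\leq2$.

This term is multiplied by a Taylor coefficient of the operator of order $m-2+t-l\geq0$, which is bounded by $cR^{l-m}$. The derivatives cost a factor of at most $cm^2$. They raise the index of the norm to $l+t'\leq m-2+t+t'\leq m$. With a new constant $c$, the numbers $y_m=R^m\|u_m\|_m$ therefore obey
\begin{equation}
y_m\leq c\Big(1+\sum_{l<m}y_l\Big)
\end{equation}
for large $m$. It follows that $y_m=O\big((1+c)^m\big)$, so the series converges for $|UV|^{1/2}<R\varrho(x)/(1+c)$.

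In a separated sector the same estimate holds with no $x$ derivatives. It is locally uniform in $(\omega,k)$, so the solutions constructed in Section~\ref{sec4} are holomorphic in these parameters.

\section{Proof of the counting formula}\label{appB}

The proof is an index computation, in the spirit of the index theorem for singular ordinary differential operators~\cite{Malgrange}. Fix $(\omega,k)$. Let $X_0,X_1,X_2,X_3$ be the spaces of convergent ingoing series for the gauge parameters, the fields, the equations and the Bianchi identities. They have $N_g$, $N_f$, $N_f$ and $N_g$ components, and they form a complex
\begin{equation}\label{complex}
0\to X_0\xrightarrow{\ \mathcal R\ }X_1\xrightarrow{\ \mathcal E\ }X_2\xrightarrow{\ \mathcal B\ }X_3\to0\,.
\end{equation}
Denote its cohomology groups by $\mathsf H^0,\dots,\mathsf H^3$. By definition $\mathsf H^0=\Sigma$ and $\mathsf H^1=\mathcal I$.

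Let $X^m$ be the subspace of series that start at degree $m$ or higher. An operator of order $t$ maps $X^m$ to $X^{m-t}$. Hence
\begin{equation}\label{tail}
0\to X_0^{M+1}\to X_1^M\to X_2^{M-2}\to X_3^{M-3}\to0
\end{equation}
is a subcomplex. For large $m$, the recursion~\eqref{rec} and Appendix~\ref{appA} show that each operator in~\eqref{waves} is a bijection $X^m\to X^{m-2}$. This makes~\eqref{tail} exact for large $M$:
\begin{itemize}
\item $\mathcal R$ is injective because $\mathcal C\mathcal R$ is. Likewise $\mathcal B$ is onto because $\mathcal B\mathcal K$ is.
\item Let $\Phi\in X_1^M$ with $\mathcal E\Phi=0$. Choose $\eta\in X_0^{M+1}$ with $\mathcal C\mathcal R\eta=\mathcal C\Phi$. Then $\mathcal P(\Phi-\mathcal R\eta)=0$, so $\Phi=\mathcal R\eta$.
\item Let $\mathcal S\in X_2^{M-2}$ with $\mathcal B\mathcal S=0$. Choose $\Phi\in X_1^M$ with $\mathcal P\Phi=\mathcal S$. Then $\mathcal B\mathcal K(\mathcal C\Phi)=0$, so $\mathcal C\Phi=0$ and $\mathcal E\Phi=\mathcal S$.
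\end{itemize}

The complex~\eqref{complex} therefore has the same cohomology as its quotient by~\eqref{tail}. This quotient is finite-dimensional, with terms $Q_0,\dots,Q_3$. The degrees of a given component increase in steps of two. Thus $\dim Q_1-\dim Q_2=N_f$ and $\dim Q_0-\dim Q_3=2N_g$. Taking the Euler characteristic gives
\begin{equation}\label{euler}
\dim\mathsf H^0-\dim\mathsf H^1+\dim\mathsf H^2-\dim\mathsf H^3=2N_g-N_f=-n\,.
\end{equation}

It remains to identify $\mathsf H^2$ and $\mathsf H^3$. A linear form on $Q_i$ depends on finitely many Taylor coefficients at $\rho=0$. Through the pairing $\int d\rho\,\sqrt\gamma$, it is a finite sum of $\delta^{(j)}(\rho)$ in the dual sector $(-\omega,-k)$. Every such sum arises once $M$ is large enough.

Since the equations follow from an action, $\mathcal E$ is formally self-adjoint and $\mathcal B$ is the adjoint of $\mathcal R$, up to invertible algebraic factors. So the transposed complex is~\eqref{complex} acting on distributions supported on the horizon. The cohomology of the quotient does not depend on $M$. Letting $M\to\infty$, we find that $\mathsf H^2$ is dual to $\mathcal W(-\omega,-k)$, and that $\mathsf H^3$ is dual to the space of symmetries supported on the horizon.

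The latter space is zero. If $\xi_j\delta^{(j)}(\rho)$ is the most singular term of such a Killing vector, Killing's equation forces the symmetrized product of $d\rho$ and $\xi_j$ to vanish, and hence $\xi_j=0$. The same argument then applies to $\lambda$. Equation~\eqref{euler} now gives~\eqref{index}.

\end{document}
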